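\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A fixed point method for the scaling limit\\ of the classical dipole gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the generating function of the lattice dipole gas on a torus converges to that of a Gaussian free field with a renormalized dielectric constant, a theorem which Shen proved by a renormalization group method. We realize the gradient field as the fixed point of a contraction acting on functions of independent noises. The estimates then follow from the contraction property and Parseval's identity. The proof covers all activities $|z|<1/(2\beta)$, all side lengths, and test functions of any size.
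\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Shen \cite{She13}: at small activity, the scaling limit of the classical dipole gas on a torus is a Gaussian free field. Theorems of this type have been proved by two methods.

The first is the renormalization group. It was applied to this model by Gaw\c{e}dzki and Kupiainen \cite{GK83} using block spins, by Brydges and Yau \cite{BY90} using a decomposition of the covariance (see also \cite{Bry09,Dim09}), and in \cite{She13} using harmonic extensions. It requires polymer expansions, norms which control large fields, and a stable manifold theorem. In return it can treat non-convex interactions; see \cite{Hil20} for such a result on the torus.

The second method, due to Naddaf and Spencer \cite{NS97}, is the simplest earlier one that we know. It exploits the uniform convexity of the action at small activity. The Helffer--Sj\"ostrand formula expresses variances through an elliptic operator in infinitely many variables. This operator is homogenized using an ergodic infinite volume Gibbs measure (see Funaki and Spohn \cite{FS97}), and a further argument leads from variances to the generating function. Giacomin, Olla and Spohn \cite{GOS01} recast the homogenization step as an invariance principle for a random walk in a dynamic environment. Later developments include bounded planar domains \cite{Mil11}, bounds on third cumulants \cite{CS14}, and a large class of non-convex potentials in infinite volume \cite{BCS26}.

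Our proof also relies on convexity, but it needs no Helffer--Sj\"ostrand formula, infinite volume measure, ergodic theorem or homogenization theorem. Nor does it use the Brascamp--Lieb inequality, or bounds on Green's functions, heat kernels or singular integrals in $L^p$. The one result we quote is that a finite dimensional Langevin equation preserves its Gibbs measure. The Gaussian limit itself is of course not new; the contribution is the proof.

In outline, we write the gradient field, tilted by a source $g$, as the solution of
\[
\eta=g+P\xi-PKU'(\eta)\;.
\]
Here $\xi$ is a family of independent Gaussians, $P$ is the orthogonal projection onto gradients, $K$ is an average over an auxiliary time, and $U$ is the cosine interaction. Since $P$ and $K$ have norm at most one, the right side is a contraction, uniformly in the volume. Its fixed point can therefore be approximated by finitely dependent fields which do not depend on the volume. For such fields, the action of $P$ on long waves is a short Fourier computation (Lemma~\ref{lem:P}). This lemma replaces both the infinite volume limit and the homogenization theorem.

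Several ingredients are borrowed. The fixed point equation is the integrated form of a preconditioned Langevin equation, as in \cite{HSV07}. Coupling two solutions through the same noise was used for gradient models in \cite{FS97}. Conlon and Dabkowski \cite{CD24} use a modified stochastic dynamics to study charge correlations of the dipole gas, and we claim no novelty for Section~\ref{sec:fixed}. Armstrong and Dario \cite{AD22} treat the usual Langevin dynamics as a nonlinear equation driven by noise, whose linearization replaces the Helffer--Sj\"ostrand equation. These two papers are the closest in viewpoint to ours. Correctors and the two-scale ansatz are standard in homogenization \cite{PV81}, as is their formulation by projections \cite{GP83}. Approximation by finitely dependent variables is classical \cite[\S21]{Bil68}, and deducing a Gaussian limit from tilted means is familiar from random matrix theory \cite{Joh98}.

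\section{Outline of the paper}

\subsection{Settings and notations}

Let $d\ge1$, $n\ge3$ and $\Lambda=(\Z/n\Z)^d$. (In \cite{She13}, $d\geq 2$ and $n=L^N$.) Let $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$ be the unit lattice vectors, and put
\[
\partial_e\phi(x)=\phi(x+e)-\phi(x)\;,\qquad
\partial\phi=(\partial_{e_1}\phi,\dots,\partial_{e_d}\phi)\;,\qquad
-\Delta=\partial^*\partial\;.
\]
A \emph{vector field} is a map $X:\Lambda\to\C^d$, and a vector $v\in\C^d$ is identified with a constant field. Products $XY$ and functions $u(X)$ of vector fields are taken component by component. For real fields, $(X,Y)=\sum_xX(x)\cdot Y(x)$. For $k\in\Z^d$ we write $w_k(x)=e^{2\pi ik\cdot x/n}$.

Let $\mathcal G=\{\partial\phi:\phi\in\R^\Lambda\}$, and let $P$ be the orthogonal projection onto $\mathcal G$, extended linearly to complex fields. It annihilates constants, and it is the Fourier multiplier with matrix symbol
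\begin{equation}\label{eq:symbol}
\hat P(p)=\frac{q(p)q(p)^*}{|q(p)|^2}\;,\qquad q(p)=(e^{ip_j}-1)_{j=1}^d\;,\qquad \hat P(0)=0\;.
\end{equation}
As a function on $(\R/2\pi\Z)^d$, this symbol is independent of $n$, bounded, and continuous except at $0$.

\subsection{The dipole gas and its generating function}

Fix $\beta>0$ and $z\in\R$. Let $\E_m$ be the expectation for the centered Gaussian field $\phi$ on $\Lambda$ with covariance $(-\Delta+m^2)^{-1}$. The generating function of the dipole gas is
\begin{equation}\label{eq:Z}
Z_n(f)=\lim_{m\to0}\frac{\E_m\big[e^{\sum_xf(x)\phi(x)}e^{zW(\phi)}\big]}{\E_m\big[e^{zW(\phi)}\big]}\;,
\qquad W(\phi)=\sum_{x\in\Lambda}\sum_{e\in\mathcal E}\cos\big(\sqrt\beta\,\partial_e\phi(x)\big)\;.
\end{equation}
Let $\tilde\Lambda=(\R/\Z)^d$, with Laplacian $\tilde\Delta$. Given a real $\tilde f\in C^\infty(\tilde\Lambda)$ of mean zero, we take
\begin{equation}\label{eq:f}
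f(x)=n^{-(d+2)/2}\Big(\tilde f(x/n)-n^{-d}\sum_{y\in\Lambda}\tilde f(y/n)\Big)\;.
\end{equation}
The subtraction of the lattice mean is not displayed in \cite{She13}, but it has to be understood there. Indeed, the spatial average of $\phi$ is independent of $\partial\phi$ and has variance $m^{-2}n^{-d}$. It contributes the factor $\exp\big((\sum_xf(x))^2/(2m^2n^d)\big)$ to the ratio in \eqref{eq:Z}. So $Z_n(f)=\infty$ unless $\sum_xf(x)=0$, even for $z=0$.

\subsection{A preparative step}

Put
\[
U(t)=-2z\cos(\sqrt\beta\,t)\;,\qquad \theta=2\beta|z|\;.
\]
Then $zW(\phi)=-\sum_{x,j}U(\partial_{e_j}\phi(x))$. The function $U$ is even, $U''$ is Lipschitz, and $|U''|\le\theta$. We assume throughout that $\theta<1$.

For $g\in\mathcal G$, let $\nu_g$ be the probability measure on $\mathcal G$ with density proportional to $e^{-H_g}$, where
\[
H_g(\eta)=\tfrac12(\eta,\eta)+\sum_{x,j}U(\eta_j(x))-(g,\eta)\;.
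\]
With $g=\partial(-\Delta)^{-1}f$ we have $\sum_xf(x)\phi(x)=(g,\partial\phi)$. In \eqref{eq:Z}, integrate out the spatial average of $\phi$, let $m\to0$ by dominated convergence, and change variables to $\eta=\partial\phi$. This gives $Z_n(f)=\int e^{(g,\eta)}\nu_0(d\eta)$. Differentiating $\log Z_n(sf)$ in $s$, we obtain
\begin{equation}\label{eq:logZ}
\log Z_n(f)=\int_0^1ds\int(g,\eta)\,\nu_{sg}(d\eta)\;.
\end{equation}

\subsection{Outline of main ideas}

By \eqref{eq:logZ}, it suffices to show that the mean of $\nu_{sg}$ is close to $sg/\epsilon$ for a constant $\epsilon$. In Section~\ref{sec:fixed} we realize all the measures $\nu_g$ as functions of the same noise. In Section~\ref{sec:local} we show that the operations involved preserve approximability by finitely dependent fields. In Section~\ref{sec:linear} we define $\epsilon$ through the linear response to a constant source, and deduce the response to a slowly varying source. Section~\ref{sec:proof} completes the proof of the following theorem.

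\subsubsection*{Main result}

\begin{thm}\label{thm:main}
Let $2\beta|z|<1$. There is a constant $\epsilon=\epsilon(d,\beta,z)$ with $|\epsilon-1|\le2\beta|z|$ such that, for every real $\tilde f\in C^\infty(\tilde\Lambda)$ of mean zero,
\[
\lim_{n\to\infty}Z_n(f)=\exp\Big(\frac12\int_{\tilde\Lambda}\tilde f\,(-\epsilon\tilde\Delta)^{-1}\tilde f\Big)\;.
\]
\end{thm}

This contains the theorem stated in \cite[Section 2.4]{She13}, where $n=L^N$ and both $|z|$ and $\|\tilde f\|_{L^p}$ are assumed small. (The minus sign in its restatement in \cite[Section 7]{She13} is a misprint, since $Z_n(f)\ge1$ by Jensen's inequality.)

\section{The fixed point equation}\label{sec:fixed}

Attach to the sites $x\in\Lambda$ independent stationary Ornstein--Uhlenbeck paths $\omega_x\in C(\R,\R^d)$. Thus the components $\omega_{x,j}$ are independent centered Gaussian processes with covariance $e^{-|t-t'|}$. From now on $\E$ is the expectation over $\omega=(\omega_x)_{x\in\Lambda}$. A \emph{random field} is a vector field $X$, depending measurably on $\omega$, with
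\[
\|X\|^2:=n^{-d}\sum_{x\in\Lambda}\E|X(x)|^2<\infty\;.
\]
We write $X_t$ for $X$ evaluated at the shifted paths $\omega(t+\cdot)$. It has the same law as $X$. Define
\[
\xi(x)=\omega_x(0)\;,\qquad KX=\int_0^\infty e^{-t}X_{-t}\,dt\;.
\]
Each of the linear maps $P$, $K$ and $\E$ has norm at most one for $\|\cdot\|$.

We use the following standard property of the Langevin equation; see for instance \cite[Theorem 2.1]{RT96}.

\begin{fact*}
Let $H$ be a $C^2$ function on a finite dimensional Euclidean space, with bounded Hessian and $\int e^{-H}<\infty$, and let $B$ be a standard Brownian motion in that space. Then the probability measure with density proportional to $e^{-H}$ is invariant for the equation $dY_t=-\nabla H(Y_t)\,dt+\sqrt2\,dB_t$.
\end{fact*}

\begin{prop}\label{prop:fixed}
For every $g\in\mathcal G$ there is a unique real random field $\eta^g$ such that
\begin{equation}\label{eq:fixed}
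\eta^g=g+P\xi-PKU'(\eta^g)\;.
\end{equation}
Its law is $\nu_g$. Moreover, for all $g,g'\in\mathcal G$,
\begin{equation}\label{eq:lip}
\|\eta^g-\eta^{g'}\|\le(1-\theta)^{-1}\|g-g'\|\;.
\end{equation}
\end{prop}

\begin{proof}
The map $\eta\mapsto PKU'(\eta)$ has Lipschitz constant at most $\theta$. This gives existence, uniqueness and \eqref{eq:lip}.

Write $\eta=\eta^g$. Shifting \eqref{eq:fixed} in time,
\[
\eta_t=g+P\xi_t-\int_{-\infty}^te^{-(t-u)}PU'(\eta_u)\,du\;,
\]
and we take the right side as a continuous version of $(\eta_t)$. We have $d\xi_t=-\xi_t\,dt+\sqrt2\,dB_t$ for a standard Brownian motion $(B_t)_{t\ge0}$, so
\[
d\eta_t=\big(g-\eta_t-PU'(\eta_t)\big)\,dt+\sqrt2\,d(PB_t)\;.
\]
This is the Langevin equation for $H_g$ on $\mathcal G$. Let $(Y_t)_{t\ge0}$ solve it with the same $B$ and an independent initial value of law $\nu_g$. By the Fact, $Y_t$ has law $\nu_g$ for all $t$. The noise cancels in $\delta_t=\eta_t-Y_t$, and
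\[
\tfrac12\tfrac{d}{dt}(\delta_t,\delta_t)=-(\delta_t,\delta_t)-\big(\delta_t,U'(\eta_t)-U'(Y_t)\big)\le-(1-\theta)(\delta_t,\delta_t)\;.
\]
Hence $\eta_t-Y_t\to0$ almost surely. Since the law of $\eta_t$ does not depend on $t$, it equals $\nu_g$.
\end{proof}

\section{Quasi-local fields}\label{sec:local}

\subsection{Definitions}

We now let $n$ vary. A \emph{field} will mean a sequence of random fields, one for each $n$, with the index $n$ suppressed. Put
\[
\|X\|_*=\limsup_{n\to\infty}\|X\|\;,\qquad X\approx Y\ \text{ if }\ \|X-Y\|_*=0\;.
\]
A field $X$ is \emph{local} if
\begin{equation}\label{eq:local}
X(x)=F\big((\omega_{x+y})_{y\in S}\big)\qquad\text{for all }x\in\Lambda\;,
\end{equation}
where the finite set $S\subset\Z^d$ and the bounded measurable function $F$ \emph{do not depend on $n$}. A field is \emph{quasi-local} if it can be approximated arbitrarily well in $\|\cdot\|_*$ by local fields. The quasi-local fields form a vector space, which is closed under limits in $\|\cdot\|_*$. It contains the constants and, by truncation, $\xi$.

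If $X$ is local, then for all large $n$ the vector $\E X(x)$ depends neither on $x$ nor on $n$. By approximation, every quasi-local $X$ has a limiting mean:
\begin{equation}\label{eq:mean}
M(X):=\lim_{n\to\infty}n^{-d}\sum_x\E X(x)\ \text{ exists},\qquad \E X\approx M(X)\;,\qquad|M(X)|\le\|X\|_*\;.
\end{equation}

\subsection{Properties}

\begin{lem}\label{lem:easy}
Let $X$ be quasi-local.
\begin{enumerate}
\item $KX$ is quasi-local. So is $u(X)$, if $X$ is real and $u:\R\to\R$ is Lipschitz.
\item Let $a,b$ be fields whose components are bounded by $\theta$ in absolute value. If $a$ is quasi-local and $b\approx a$, then $aX$ is quasi-local and $bX\approx aX$.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps in (1) preserve local fields and are Lipschitz uniformly in $n$. In (2), multiplication by $a$ or $b$ has norm at most $\theta$, so we may assume that $X$ is local, and in particular bounded. Then multiplication by $X$ preserves local fields and is bounded uniformly in $n$, which gives both claims.
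\end{proof}

The next lemma is the main step. For $k\ne0$, let $\Pi_k=kk^{T}/|k|^2$ be the projection onto the direction of $k$.

\begin{lem}\label{lem:P}
If $X$ is quasi-local, then so is $PX$, and for each fixed $k\in\Z^d\setminus\{0\}$,
\begin{equation}\label{eq:wave}
P(w_kX)\approx w_k\big(PX+\Pi_kM(X)\big)\;.
\end{equation}
\end{lem}

\begin{proof}
All the expressions are linear in $X$ and bounded for $\|\cdot\|_*$. So we may assume that $X$ is local, and that either $X$ is constant or $M(X)=0$.

If $X=v$ is constant, then $Pv=0$ and $P(w_kv)=w_k\hat P(2\pi k/n)v$. Since $nq(2\pi k/n)\to2\pi ik$, we have $\hat P(2\pi k/n)\to\Pi_k$, as required.

Now let $X$ be as in \eqref{eq:local}, with $M(X)=0$ and $n$ large. The vectors $X(x)$ and $X(y)$ are centered, and they are independent unless $x-y\in S-S$ modulo $n$. Hence $\hat X(p)=n^{-d/2}\sum_xe^{-ip\cdot x}X(x)$ satisfies
\[
\E|\hat X(p)|^2\le C:=|S|^2\sup|F|^2\qquad\text{for all }p\in\tfrac{2\pi}n\Lambda\;.
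\]
Let $\hat Q$ be a matrix valued trigonometric polynomial and $Q$ the corresponding multiplier. It is a convolution of fixed finite range, so $QX$ is local. For any $k\in\Z^d$, the operator $w_{-k}Pw_k$ has symbol $\hat P(p+2\pi k/n)$. By Parseval's identity, with the Hilbert--Schmidt norm on matrices,
\[
\|w_{-k}P(w_kX)-QX\|^2\le Cn^{-d}\sum_{p\in\frac{2\pi}n\Lambda}\big|\hat P(p+2\pi k/n)-\hat Q(p)\big|^2\;.
\]
Since $\hat P$ is bounded and continuous away from $0$, the right side converges as $n\to\infty$ to
\[
C\int_{[-\pi,\pi]^d}|\hat P(p)-\hat Q(p)|^2\,\frac{dp}{(2\pi)^d}\;.
\]
This limit does not depend on $k$, and it can be made arbitrarily small by the choice of $\hat Q$. Taking $k=0$ shows that $PX$ is quasi-local. For general $k$, the same fields $QX$ approximate both $w_{-k}P(w_kX)$ and $PX$. Hence $w_{-k}P(w_kX)\approx PX$, which is \eqref{eq:wave}.
\end{proof}

\section{The linearized equation}\label{sec:linear}

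\subsection{Determination of the dielectric constant}

Let $a=U''(\eta^0)$. Its components are bounded by $\theta$ in absolute value. So for each $v\in\C^d$ there is a unique random field $\chi_v$ such that
\begin{equation}\label{eq:chi}
\chi_v+PJ_v=v\;,\qquad\text{where }J_v:=K(a\chi_v)\;.
\end{equation}
It is linear in $v$, it satisfies $\|\chi_v\|\le|v|/(1-\theta)$, and its spatial average is $v$.

\begin{lem}\label{lem:alpha}
The fields $a$, $\chi_v$ and $J_v$ are quasi-local. There is $\alpha\in[-\theta,\theta]$ such that $M(J_v)=\alpha v$ for all $v\in\C^d$.
\end{lem}

\begin{proof}
The field $\eta^0$ is the fixed point of $\Phi(X)=P\xi-PKU'(X)$. The iterates $\Phi^l(0)$ are quasi-local by Lemmas~\ref{lem:easy} and~\ref{lem:P}, and
\[
\|\eta^0-\Phi^l(0)\|_*\le\theta^l(1-\theta)^{-1}\|\Phi(0)\|_*\;.
\]
So $\eta^0$ is quasi-local, and hence so is $a$. The same argument with $\Phi(X)=v-PK(aX)$ shows that $\chi_v$, and hence $J_v$, is quasi-local. Thus $M(J_v)=Av$ for a real $d\times d$ matrix $A$.

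We show by symmetry that $A$ is a scalar. View a vector field as a function on oriented edges, with $X(x,e_j)=X_j(x)$ and $X(x,-e_j)=-X_j(x-e_j)$. A signed permutation matrix $R$ acts by $(RX)(x,e)=X(R^{-1}x,R^{-1}e)$. This action permutes the numbers $X_j(x)$ up to signs, preserves $\mathcal G$, and is the usual action on constants. It therefore commutes with $P$ and with spatial averaging. Applied at each time, it preserves the law of $\omega$. Since $U'$ is odd and $U''$ is even, uniqueness in \eqref{eq:fixed} and \eqref{eq:chi} gives
\[
\eta^0(R\omega)=R\eta^0(\omega)\;,\qquad\chi_{Rv}(R\omega)=R\chi_v(\omega)\;,\qquad J_{Rv}(R\omega)=RJ_v(\omega)\;.
\]
Hence $AR=RA$ for every signed permutation $R$, so $A=\alpha I$.

Finally, constants are orthogonal to gradients, so
\[
\Big|n^{-d}\sum_x\E J_v(x)\Big|^2+\|PJ_v\|^2\le\|J_v\|^2\le\theta^2\|\chi_v\|^2=\theta^2\big(|v|^2+\|PJ_v\|^2\big)\;.
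\]
This implies $|\alpha|\le\theta$.
\end{proof}

We define
\[
\epsilon:=1+\alpha\;.
\]
This number is positive and depends only on $d$, $\beta$ and $z$.

\subsection{Slowly varying sources}

\begin{prop}\label{prop:response}
Let $G$ be a deterministic field with $G\approx\sum_{k\ne0}w_kv_k$, where the vectors $v_k\in\C k$ do not depend on $n$ and $\sum_k|v_k|<\infty$. Let $b\approx a$ be a field whose components are bounded by $\theta$ in absolute value. If
\[
D+PK(bD)=G\;,
\]
then $\E D\approx G/\epsilon$.
\end{prop}

\begin{proof}
Let $\mathcal LX=X+PK(bX)$, so that $(1-\theta)\|X\|\le\|\mathcal LX\|\le2\|X\|$. Fix $k\ne0$ and $v\in\C k$, and note that $\Pi_kM(J_v)=\alpha v$. Using in turn Lemma~\ref{lem:easy}(2), Lemma~\ref{lem:P} and \eqref{eq:chi},
\begin{equation}\label{eq:key}
\mathcal L(w_k\chi_v)\approx w_k\chi_v+P(w_kJ_v)\approx w_k(\chi_v+PJ_v+\alpha v)=\epsilon\,w_kv\;.
\end{equation}
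The series $Y=\sum_{k\ne0}w_k\chi_{v_k}$ converges in $\|\cdot\|$ uniformly in $n$, so we may sum \eqref{eq:key} over $k$. This gives $\mathcal LY\approx\epsilon G=\mathcal L(\epsilon D)$, and therefore $Y\approx\epsilon D$. By \eqref{eq:mean} we have $\E\chi_v\approx M(\chi_v)=v$. Hence $\epsilon\,\E D\approx\E Y\approx\sum_{k\ne0}w_kv_k\approx G$.
\end{proof}

\section{Proof of the scaling limit}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tilde f(y)=\sum_{k\ne0}c_ke^{2\pi ik\cdot y}$, where $\sum_k|c_k|<\infty$. Let $g=\partial(-\Delta)^{-1}f$ and $G=n^{d/2}g$. By \eqref{eq:f},
\[
G=\sum_{k\notin n\Z^d}c_kw_k\frac{q(2\pi k/n)}{n|q(2\pi k/n)|^2}\;.
\]
For $k\notin n\Z^d$ we have $n|q(2\pi k/n)|\ge2n\sin(\pi/n)\ge4$. Dominated convergence therefore gives
\[
G\approx\sum_{k\ne0}w_kv_k\;,\qquad v_k=\frac{ic_kk}{2\pi|k|^2}\;.
\]
The last sum is the continuous function $\nabla(-\tilde\Delta)^{-1}\tilde f$ evaluated at $x/n$. By convergence of Riemann sums,
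\begin{equation}\label{eq:energy}
\|G\|^2\longrightarrow I:=\int_{\tilde\Lambda}|\nabla(-\tilde\Delta)^{-1}\tilde f|^2=\int_{\tilde\Lambda}\tilde f\,(-\tilde\Delta)^{-1}\tilde f\;.
\end{equation}

Fix $s\in(0,1]$ and let $D=s^{-1}n^{d/2}(\eta^{sg}-\eta^0)$. Subtracting the equations \eqref{eq:fixed} for $sg$ and for $0$, we get
\[
D+PK(bD)=G\;,\qquad b=\int_0^1U''\big(\eta^0+u(\eta^{sg}-\eta^0)\big)\,du\;.
\]
The components of $b$ are bounded by $\theta$ in absolute value. By \eqref{eq:lip}, $\|D\|\le\|G\|/(1-\theta)$. Thus $\|\eta^{sg}-\eta^0\|=O(n^{-d/2})$, and $b\approx a$ because $U''$ is Lipschitz. Proposition~\ref{prop:response} yields $\E D\approx G/\epsilon$.

The measure $\nu_0$ is even, so $\E\eta^0=0$. By Proposition~\ref{prop:fixed} and \eqref{eq:energy},
\[
\int(g,\eta)\,\nu_{sg}(d\eta)=(g,\E\eta^{sg})=s\,n^{-d}(G,\E D)\longrightarrow\frac{sI}{\epsilon}\;.
\]
The left side is at most $\|G\|^2/(1-\theta)$ in absolute value, which is bounded uniformly in $s$ and $n$. We may therefore pass to the limit in \eqref{eq:logZ}, and we obtain $\log Z_n(f)\to I/(2\epsilon)$.
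\end{proof}

\begin{rem}
Smoothness of $\tilde f$ is not essential. For two lattice sources $f,f'$ of mean zero, \eqref{eq:logZ} and \eqref{eq:lip} give
\[
|\log Z_n(f)-\log Z_n(f')|\le\frac{\|G\|+\|G'\|}{2(1-\theta)}\,\|G-G'\|\;,
\]
and the bound $n|q|\ge4$ gives $\|G\|\le\frac14\|n^{(d+2)/2}f\|$. By density, Theorem~\ref{thm:main} extends to every $\tilde f\in L^2(\tilde\Lambda)$ of mean zero, with $\tilde f(x/n)$ read as the average of $\tilde f$ over the cube of side $1/n$ centered at $x/n$.
\end{rem}

\begin{rem}
We used only that $U$ is even, $U''$ is Lipschitz and $\sup|U''|<1$. Let $V$ be any even potential with $V''$ Lipschitz and $0<c_-\le V''\le c_+$. Then $U(t)=V(\lambda t)-t^2/2$, with $\lambda^2=2/(c_-+c_+)$, has these three properties. So the same proof gives the Naddaf--Spencer theorem on the torus for such $V$.
\end{rem}

\begin{thebibliography}{HSV07}

\bibitem[AD22]{AD22}
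S.~Armstrong and P.~Dario.
Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models.
\emph{arXiv:2203.14926}, 2022.

\bibitem[BCS26]{BCS26}
S.~Buchholz, C.~Cotar, and F.~Schweiger.
Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian free field.
\emph{arXiv:2608.14526}, 2026.

\bibitem[Bil68]{Bil68}
P.~Billingsley.
\emph{Convergence of Probability Measures}.
Wiley, New York, 1968.

\bibitem[Bry09]{Bry09}
D.~C. Brydges.
Lectures on the renormalisation group.
In \emph{Statistical Mechanics}, IAS/Park City Math. Ser. 16, pages 7--93. Amer. Math. Soc., 2009.

\bibitem[BY90]{BY90}
D.~Brydges and H.-T. Yau.
Grad $\phi$ perturbations of massless Gaussian fields.
\emph{Comm. Math. Phys.}, 129:351--392, 1990.

\bibitem[CD24]{CD24}
J.~G. Conlon and M.~Dabkowski.
Extensions of the Brascamp--Lieb inequality and the dipole gas.
\emph{arXiv:2412.05122}, 2024.

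\bibitem[CS14]{CS14}
J.~G. Conlon and T.~Spencer.
A strong central limit theorem for a class of random surfaces.
\emph{Comm. Math. Phys.}, 325:1--15, 2014.

\bibitem[Dim09]{Dim09}
J.~Dimock.
Infinite volume limit for the dipole gas.
\emph{J. Stat. Phys.}, 135:393--427, 2009.

\bibitem[FS97]{FS97}
T.~Funaki and H.~Spohn.
Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model.
\emph{Comm. Math. Phys.}, 185:1--36, 1997.

\bibitem[GK83]{GK83}
K.~Gaw\c{e}dzki and A.~Kupiainen.
Block spin renormalization group for dipole gas and $(\nabla\varphi)^4$.
\emph{Ann. Physics}, 147:198--243, 1983.

\bibitem[GOS01]{GOS01}
G.~Giacomin, S.~Olla, and H.~Spohn.
Equilibrium fluctuations for $\nabla\varphi$ interface model.
\emph{Ann. Probab.}, 29:1138--1172, 2001.

\bibitem[GP83]{GP83}
K.~Golden and G.~Papanicolaou.
Bounds for effective parameters of heterogeneous media by analytic continuation.
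\emph{Comm. Math. Phys.}, 90:473--491, 1983.

\bibitem[Hil20]{Hil20}
S.~Hilger.
Scaling limit and strict convexity of free energy for gradient models with non-convex potential.
\emph{arXiv:2005.12973}, 2020.

\bibitem[HSV07]{HSV07}
M.~Hairer, A.~M. Stuart, and J.~Voss.
Analysis of SPDEs arising in path sampling, part II: the nonlinear case.
\emph{Ann. Appl. Probab.}, 17:1657--1706, 2007.

\bibitem[Joh98]{Joh98}
K.~Johansson.
On fluctuations of eigenvalues of random Hermitian matrices.
\emph{Duke Math. J.}, 91:151--204, 1998.

\bibitem[Mil11]{Mil11}
J.~Miller.
Fluctuations for the Ginzburg--Landau $\nabla\phi$ interface model on a bounded domain.
\emph{Comm. Math. Phys.}, 308:591--639, 2011.

\bibitem[NS97]{NS97}
A.~Naddaf and T.~Spencer.
On homogenization and scaling limit of some gradient perturbations of a massless free field.
\emph{Comm. Math. Phys.}, 183:55--84, 1997.

\bibitem[PV81]{PV81}
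G.~C. Papanicolaou and S.~R.~S. Varadhan.
Boundary value problems with rapidly oscillating random coefficients.
In \emph{Random Fields (Esztergom, 1979)}, pages 835--873. North-Holland, 1981.

\bibitem[RT96]{RT96}
G.~O. Roberts and R.~L. Tweedie.
Exponential convergence of Langevin distributions and their discrete approximations.
\emph{Bernoulli}, 2:341--363, 1996.

\bibitem[She13]{She13}
H.~Shen.
A renormalization group method by harmonic extensions and the classical dipole gas.
\emph{arXiv:1311.2305}, 2013.

\end{thebibliography}

\end{document}
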